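\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\Tri}{{\bigtriangleup}}
\newcommand{\surfo}{\mathbf{S}_\Tri}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
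\newcommand{\sX}{\mathcal{X}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\EGp}{\operatorname{EG}^\circ}
\newcommand{\Lten}{\otimes^{L}}

\title[The derived category of a decorated marked surface]
{The derived category of a decorated marked surface: a proof via chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buan--Qiu--Zhou that a composite of
Keller--Yang equivalences, taken along flips of triangulations of a decorated
marked surface, agrees with an intrinsic equivalence depending only on the first
and last triangulations. The proof needs neither the string model nor the
classification of spherical objects or hearts. We also determine how the
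statement depends on the signs in the Keller--Yang equivalence.
\end{abstract}

\keywords{Ginzburg dg algebras, decorated marked surfaces, derived equivalences,
Koszul duality}

\maketitle

\section{Introduction}

Derksen--Weyman--Zelevinsky \cite{DWZ} extended the quiver mutation of cluster
theory to quivers with potential, and Keller--Yang \cite{KY} lifted each such
mutation to a derived equivalence between Ginzburg dg algebras \cite{G}. A closed
sequence of mutations therefore produces an autoequivalence, which is in general
hard to control.

For the quivers with potential of triangulated unpunctured surfaces
\cite{FST,LF}, mutations are flips. Qiu \cite{Q1} placed a decorating point in
each triangle, which separates forward flips from backward ones. A triangulation
$\TT$ of the decorated surface $\surfo$ has a Ginzburg dg algebra $\Gamma_\TT$,
and the main theorem of Buan--Qiu--Zhou \cite[Theorem~4.2]{BQZ} identifies all the
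finite-dimensional derived categories $\D_{fd}(\Gamma_\TT)$. Our aim is a simpler
proof of this theorem.

\begin{thmx}[see Theorem~\ref{thm:main}]\label{thmA}
Let $\TT_0$ and $\TT$ be triangulations of $\surfo$ that are connected by flips.
There is an equivalence
$\Psi_\TT\colon\D_{fd}(\Gamma_{\TT_0})\to\D_{fd}(\Gamma_\TT)$, characterized in
terms of the angles between the arcs dual to $\TT$, which is naturally isomorphic
to the composite of the Keller--Yang equivalences along every sequence of forward
and backward flips from $\TT_0$ to $\TT$. Thus these categories are canonically
identified with a single $3$-Calabi--Yau category $\D_{fd}(\surfo)$.
\end{thmx}

The statement presupposes an identification of the mutated quiver with potential
with that of the flipped triangulation. Ours differs from the one printed in
\cite{BQZ} by the signs of four arrows. Some such correction is unavoidable: with
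the printed signs and $\operatorname{char}\kk\neq2$, path independence fails on an
annulus (Example~\ref{ex:annulus}). Proposition~\ref{prop:signs} gives the exact
statement for those signs.

The proof in \cite{BQZ} computes the Keller--Yang functor on cofibrant resolutions,
with block matrices of size up to $10\times10$. It then appeals to the string model
of \cite{QZ}, to the bijection between closed arcs and spherical objects
\cite{Q1,QZ}, and to the isomorphism between the exchange graphs of triangulations
and of hearts \cite{Q2}. We use none of this. Apart from standard facts on dg
algebras and their simple modules, we quote only the theorem of Keller--Yang, which
is needed to state the result. There are three steps.
\begin{enumerate}
\item The simples before and after a flip satisfy four relations, which can be read
off from two-dimensional modules. These relations determine each family of simples,
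together with its extensions, from the other.
\item The dual arcs satisfy the same relations in a category built from the chords
of a circle. There an arc is just the pair of endpoints of a lift to the universal
cover, so no sequence of flips enters its definition.
\item A weight grading turns agreement on Ext-algebras into an isomorphism of
functors.
\end{enumerate}

Several ingredients come from elsewhere. The category of chords is the matrix
factorization model of a disc of Dyckerhoff--Kapranov \cite{DK,DK2}; see also
Igusa--Todorov \cite{IT}. Its quotient by the deck group plays the role of the
topological Fukaya category \cite{DK,HKK} of $\surf\setminus\Tri$. Passing from such
a category to a $3$-Calabi--Yau category, or to a Brauer graph algebra, is an idea
found in Haiden \cite{H} and Opper--Zvonareva \cite{OZ}. We transport weights by
the graded mutation of Amiot--Oppermann \cite{AO}. The directed subcategory and the
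truncation argument in Section~\ref{sec:main} are standard devices. Boundary
segments serve as vertices also in the work of Christ \cite{C}, who obtains flip
equivalences from perverse schobers. Finally, King--Qiu \cite{KQ} show that loops of
flips are generated by squares, pentagons and hexagons. This suggests another route
to path independence, but it rests on a presentation of the braid twist group, which
we do not need.

Section~\ref{sec:pre} fixes the setting. Steps (1) and (2) occupy
Section~\ref{sec:rel}, and Section~\ref{sec:main} completes the proof of
Theorem~\ref{thmA}. Section~\ref{sec:signs} treats the signs.

We work over a field $\kk$, with right modules. Arrows compose from left to right
and morphisms from right to left. A morphism $X\to Y[r]$ has degree $r$, and we omit
shifts when composing such morphisms. The standard triangle of a mapping cone is
formed with the inclusion and the projection.

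\section{Preliminaries}\label{sec:pre}

\subsection{Decorated marked surfaces}
Let $\surf$ be a compact connected oriented surface with non-empty boundary and
finitely many marked points, all on the boundary and at least one on each boundary
component. We assume that its triangulations contain at least one arc. The
\emph{decorated marked surface} $\surfo$ is $\surf$ together with a set $\Tri$ of
interior points, as many as a triangulation has triangles. A \emph{triangulation}
$\TT$ of $\surfo$ is a set of \emph{open arcs} between marked points that cuts
$\surf$ into triangles with one decorating point each. It is taken up to isotopy
relative to $\Tri\cup\partial\surf$.

A \emph{side} of $\TT$ is an open arc of $\TT$ or a boundary segment. Each side $i$
has a \emph{dual edge} $\eta_i$. If $i$ is an open arc, $\eta_i$ is the
\emph{closed arc} across $i$ joining the decorating points of the two adjacent
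triangles, which are distinct. If $i$ is a boundary segment, $\eta_i$ joins its
midpoint to the decorating point of its triangle. We write $\TT^*$ for the set of
closed arcs dual to $\TT$.

The \emph{forward flip} at an open arc moves both its endpoints anticlockwise along
the surrounding quadrilateral to the next corners. A \emph{backward flip} is the
inverse of a forward flip. We fix a triangulation $\TT_0$, and all triangulations
below belong to the graph $\EGp(\surfo)$ of those reachable from $\TT_0$ by flips.

\subsection{Ginzburg dg algebras}
Let $Q^\partial_\TT$ be the quiver whose vertices are the sides of $\TT$ and whose
arrows are the clockwise angles between consecutive dual edges at the decorating
points. Each triangle contributes a $3$-cycle, and the potential is the sum of these
cycles. There are no loops or $2$-cycles. The non-completed Ginzburg dg algebra
$\Lambda_\TT$ is the graded path algebra on the arrows $\alpha$, reversed arrows
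$\alpha^*$, and a loop $t_i$ at each vertex, of degrees $0$, $-1$ and $-2$. Its
differential is given by
\[
 d\alpha=0,\qquad d\alpha^*=\beta\gamma,\qquad
 \sum_i dt_i=\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha),
\]
where $\alpha\beta\gamma$ is the cycle of the triangle containing $\alpha$. Let
$\widehat\Lambda_\TT$ be its completion with respect to path length. Setting the
boundary vertices equal to zero in $\widehat\Lambda_\TT$ gives the usual quiver
$Q_\TT$ and the usual Ginzburg dg algebra $\Gamma_\TT$.

We write $\D_{fd}$ for the derived category of dg modules with finite-dimensional
total cohomology, and put $\D_\TT=\D_{fd}(\widehat\Lambda_\TT)$. Both $\D_\TT$ and
$\D_{fd}(\Gamma_\TT)$ are generated by their vertex simples $S_i$
\cite[proof of Theorem~2.19]{KY}. The boundary vertices let us treat all triangles
alike.

\subsection{Flips and Keller--Yang equivalences}\label{sec:KY}
Let $\TT'$ be the forward flip of $\TT$ at $k$. Index the two ends $Z_s$ of $\eta_k$
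by a sign $s=\pm1$. The cycle around $Z_s$ is
\[
 k\xrightarrow{a_s}i_s\xrightarrow{b_s}j_s\xrightarrow{c_s}k
 \quad\text{in }\TT,\qquad\qquad
 i_s\xrightarrow{a'_s}k\xrightarrow{c'_{-s}}j_{-s}\xrightarrow{b'_s}i_s
 \quad\text{in }\TT'.
\]
Indeed, the dual edges of $\TT'$ arise by sliding, for each $s$, the end of
$\eta_{j_s}$ at $Z_s$ along $\eta_k$ to $Z_{-s}$, on the side of the angle $c_s$
(see \cite[Figure~2]{BQZ}). The remaining arrows are common to both quivers, and we
call them \emph{outer}. We allow $i_+=i_-$ and $j_+=j_-$. Since there are no
$2$-cycles, $i_s\neq j_r$ for all $s,r$.

Put $P_i=e_i\Lambda_\TT$. Let $P'_k=P_k[1]\oplus P_{j_+}\oplus P_{j_-}$ be the cone
of the map with components $sc_s\colon P_k\to P_{j_s}$, where elements of
$\Lambda_\TT$ act by left multiplication. Its inclusions $\iota_0,\iota_\pm$ and
projections $\pr_0,\pr_\pm$ satisfy
\begin{equation}\label{eq:cone}
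 d\iota_s=0,\qquad d\iota_0=\sum_s s\,\iota_sc_s,\qquad
 d\,\pr_0=0,\qquad d\,\pr_s=-s\,c_s\pr_0 .
\end{equation}
Here $\iota_0\colon P_k\to P'_k$ has degree $-1$ and $\pr_0$ has degree $1$. Put
$\mu=P'_k\oplus\bigoplus_{i\neq k}P_i$ and $\tau=t_k\pr_0+\sum_s s\,c_s^*\pr_s$.

\begin{construction}[\cite{KY}]\label{con:KY}
Define $f\colon\Lambda_{\TT'}\to\cHom_{\Lambda_\TT}(\mu,\mu)$ by
\begin{align*}
 f(a'_s)&=b_s\pr_s+s\,a_s^*\pr_0, & f(a'^{*}_s)&=\iota_sb_s^*-s\,\iota_0a_s,\\
 f(b'_s)&=c_{-s}a_s,              & f(b'^{*}_s)&=0,\\
 f(c'_s)&=\iota_s,                & f(c'^{*}_s)&=b_s^*f(a'_s)-s\,c_s\tau,
\end{align*}
and $f(t_k)=-\iota_0\tau$. Every other generator is sent to the generator of the same
name.
\end{construction}

By \eqref{eq:cone} we have $df(a'_s)=0$ and $d\tau=\sum_s s\,a_sf(a'_s)$, and then
$df=fd$ follows on each generator by substitution. Up to signs, $f$ is the
homomorphism of \cite[\S3]{KY}, recalled in \cite[Construction~2.2]{BQZ}, restricted
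to the reduced part of the pre-mutation. The terms containing $b_s^*$ come from the
change of variables that splits off the $2$-cycles $[c_sa_s]b_s$. Our signs amount to
a choice of right-equivalence between that reduced part and the quiver with potential
of $\TT'$. Exchanging the labels $\pm$ gives an isomorphic bimodule $\mu$.

\begin{theorem}[{\cite[Theorem~3.2]{KY}}]\label{thm:KY}
The functor $\kappa=\cHom(\mu,-)$, formed over the completions, is a triangle
equivalence $\D_\TT\to\D_{\TT'}$. With the boundary vertices set to zero, it is a
triangle equivalence $\D_{fd}(\Gamma_\TT)\to\D_{fd}(\Gamma_{\TT'})$.
\end{theorem}

We attach $\kappa$ to the forward flip and $\kappa^{-1}$ to the backward flip. For a
sequence of flips $p$ from $\TT_0$ to $\TT$, let $\Psi(p)$ be the composite.

\section{Flip relations for simples and for arcs}\label{sec:rel}

\subsection{Koszul duality}\label{sec:koszul}
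The differential of $\Lambda_\TT$ is quadratic. So $\Lambda_\TT$ is the cobar
construction of a finite-dimensional graded coalgebra $C$, spanned by the vertices
and the shifted generators. The twisted tensor product $K_\TT=C\otimes\Lambda_\TT$ is
the standard cofibrant resolution of $S=\bigoplus S_i$ \cite[\S2.14]{KY}. It is a dg
bimodule over the dual algebra $E_\TT=C^*$ and $\Lambda_\TT$, and
$\cHom(K_\TT,S)=E_\TT$. Hence $E_\TT\to\cHom(K_\TT,K_\TT)$ is a quasi-isomorphism, and
$\Ext^*(S,S)=E_\TT$, with product dual to $d$.

To describe this product, let $\pi_\alpha\colon S_i\to S_j[1]$, for an arrow
$\alpha\colon i\to j$, be the class of the extension
$0\to S_j\to M_\alpha\to S_i\to0$ in which $\alpha$ acts by $1$. Then:
\begin{itemize}
\item[(E1)] The $\pi_\alpha$ form a basis of $\Ext^1(S,S)$, and
$\pi_\beta\pi_\alpha\neq0$ exactly when $\beta$ follows $\alpha$ in a triangle.
\item[(E2)] If the cycle $\alpha\beta\gamma$ of a triangle starts at $i$, then
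$\pi_\gamma\pi_\beta\pi_\alpha=\omega_i\neq0$. Here $\omega_i$ is, up to a universal
sign, the class of $0\to S_i[2]\to\kk[t_i]/(t_i^2)\to S_i\to0$.
\end{itemize}
The identities, the $\pi_\alpha$, the non-zero $\pi_\beta\pi_\alpha$ and the
$\omega_i$ form a basis of $E_\TT$.

Over $\widehat\Lambda_\TT$ and $\Gamma_\TT$ too, the Ext-groups between simples have
bases dual to the vertices and generators \cite[Lemma~2.15]{KY}. So the restriction
functors $\D_{fd}(\Gamma_\TT)\to\D_\TT\to\D(\Lambda_\TT)$ are fully faithful. They
commute with $\kappa$, and we treat them as inclusions. Let $e$ be the sum of the
idempotents of the open arcs, and put $E^\circ_\TT=eE_\TT e$. By \cite{K} we have a
triangle equivalence
\begin{equation}\label{eq:koszul}
 \cHom_{\Lambda_\TT}(eK_\TT,-)\colon\D_{fd}(\Gamma_\TT)\xrightarrow{\ \sim\ }
 \per E^\circ_\TT .
\end{equation}

\subsection{The relations among the simples}

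\begin{definition}\label{def:pair}
A \emph{$\TT$-system} $\sX$ in a triangulated category consists of an object $X_i$
for each side $i$ and a morphism $\varphi_\alpha\colon X_i\to X_j[1]$ for each arrow
$\alpha\colon i\to j$, such that $\varphi_\beta\varphi_\alpha=0$ for composable arrows
in different triangles.

Let $\TT'$ be as in Section~\ref{sec:KY}. A $\TT$-system $\sX$ and a $\TT'$-system
$\sX'$ form a \emph{flip pair} if there are an identification $X'_k=X_k[1]$ and
morphisms $u_i\colon X'_i\to X_i$, for $i\neq k$, with the following properties.
\begin{itemize}
\item[(F1)] For each $i\neq k$ there is an exact triangle
\[
 X'_i\xrightarrow{u_i}X_i\xrightarrow{(s\varphi_{c_s})}
 \bigoplus_{s:\,j_s=i}X'_k\xrightarrow{(\varphi'_{c'_s})}X'_i[1].
\]
In particular $u_{i_s}$ is invertible, and we use it to identify $X'_{i_s}$ with
$X_{i_s}$.
\item[(F2)] $u_j\varphi'_\alpha=\varphi_\alpha u_i$ for each outer arrow
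$\alpha\colon i\to j$.
\item[(F3)] $\varphi'_{a'_s}=s\,\varphi_{c_s}\varphi_{b_s}$.
\item[(F4)] $\varphi'_{b'_s}\varphi'_{c'_{-s}}\varphi'_{a'_s}
=\varphi_{a_s}\varphi_{c_s}\varphi_{b_s}$.
\end{itemize}
\end{definition}

Triangle functors preserve systems and flip pairs. The simples $S_i$ and the classes
$\pi_\alpha$ form a $\TT$-system $\sS_\TT$ in $\D_\TT$. We write $S'_i$ and
$\pi'_\alpha$ for the members of $\sS_{\TT'}$.

\begin{lemma}\label{lem:simples}
The systems $\kappa\sS_\TT$ and $\sS_{\TT'}$ form a flip pair.
\end{lemma}

\begin{proof}
The functor $\kappa$ is exact on dg modules. It leaves the components $M_i=Me_i$ with
$i\neq k$ unchanged, while
$(\kappa M)_k=M_k\pr_0\oplus M_{j_+}\pr_+\oplus M_{j_-}\pr_-$. Suppose that $M$ is
concentrated in degree $0$. Then
\begin{equation}\label{eq:action}
 d(m\,\pr_s)=-s\,(mc_s)\pr_0,\qquad (m\,\pr_r)c'_s=\delta_{rs}m,\qquad
 ma'_s=(mb_s)\pr_s .
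\end{equation}
If also $M_k=0$, then $\kappa M$ is concentrated in degree $0$.

Thus $\kappa S_k[1]\cong S'_k$, and for $i\neq k$ there is an exact sequence of modules
\[
 0\to S'_i\xrightarrow{u_i}\kappa S_i\xrightarrow{(q_s)}
 \bigoplus_{s:\,j_s=i}S'_k\to0
\]
with class $(\pi'_{c'_s})$, where $q_s$ takes the coefficient of $\pr_s$. The source
and target of $\kappa\pi_{c_s}\colon\kappa S_{j_s}\to\kappa S_k[1]$ lie in degree $0$,
so this morphism is the connecting homomorphism of the extension $\kappa M_{c_s}$. By
the first formula in \eqref{eq:action}, there is an identification
$\kappa S_k[1]=S'_k$ under which $\kappa\pi_{c_s}=s\,q_s$ for both signs. This proves
(F1).

For an outer arrow $\alpha\colon i\to j$, the components of $\kappa M_\alpha$ away from
$k$ form a submodule. It is the extension of $S'_i$ by $S'_j$ with class
$\pi'_\alpha$, and its inclusion gives (F2). By \eqref{eq:action}, the pushout of the
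extension $\kappa M_{b_s}$ along $q_s$ is $M_{a'_s}$, which gives (F3). Finally,
$\kappa$ does not change dg modules supported at the vertex $i_s$. So it preserves
$\omega_{i_s}$, and (F4) follows from (E2).
\end{proof}

\begin{proposition}\label{prop:unique}
Let $(\sX,\sX')$ be a flip pair in $\D_\TT$. Then $\sX\cong\sS_\TT$ if and only if
$\kappa\sX'\cong\sS_{\TT'}$.
\end{proposition}

\begin{proof}
In a system whose objects are the simples, call an arrow $\alpha$ \emph{standard} if
$\varphi_\alpha=\pi_\alpha$. We first observe:
\begin{itemize}
\item[($*$)] If all arrows starting at the target of $\alpha$ are standard, then
$\varphi_\alpha\in\kk\pi_\alpha$.
\end{itemize}
Indeed, an arrow $\bar\alpha\neq\alpha$ parallel to $\alpha$ lies in another triangle.
If $\beta$ follows it there, then $\pi_\beta\varphi_\alpha=0$. By (E1), the coefficient
of $\pi_{\bar\alpha}$ in $\varphi_\alpha$ vanishes.

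Identify $\D_\TT$ with $\D_{\TT'}$ through $\kappa$, and compare $(\sX,\sX')$ with the
flip pair of Lemma~\ref{lem:simples}.

Suppose that $\sX=\sS_\TT$, so that $X'_k=S'_k$. The triangles (F1) of the two pairs
have the same second morphism. So we can identify $X'_i$ with $S'_i$ in such a way that
the $u_i$ agree and the $c'_s$ are standard. For $i,j\neq k$, composition with $u_j$ is
injective on $\Ext^1(S'_i,S'_j)$, because $\Hom(S'_i,S'_k)=0$. Hence the outer arrows
are standard by (F2). The $a'_s$ are standard by (F3). Now ($*$) applies to $b'_s$, and
the scalar is $1$ by (F4) and (E2).

Suppose that $\sX'=\sS_{\TT'}$, so that $X_k=S_k$. The triangles (F1) now have the same
third morphism. So we can identify $X_i$ with $S_i$ in such a way that the $u_i$ agree
and the $c_s$ are standard. For $i,j\neq k$, composition with $u_i$ is injective on
$\Ext^1(S_i,S_j)$, because $\Hom(S_k,S_j)=0$. Hence the outer arrows are standard by
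(F2). Then the $b_s$ are standard by ($*$) and (F3), and the $a_s$ are standard by
($*$) and (F4).
\end{proof}

\subsection{The category of chords}
A \emph{chord} is a pair of distinct points of the circle $\RR/\ZZ$, which we draw
clockwise. A \emph{graded chord} is a strictly increasing real sequence
$x=(x_n)_{n\in\ZZ}$ with $x_{n+2}=x_n+1$. It lists the preimage of a chord, and the
other gradings of that chord are the reindexings $x\langle m\rangle=(x_{n+m})_n$.

Let $\U^r(x,y)$ be the space of $2$-periodic sequences $\lambda=(\lambda_n)$ in $\kk$
such that $\lambda_n=0$ unless $x_n\le y_{n+r}$. For $\lambda$ of degree $r$, put
\[
 (\lambda'\lambda)_n=\lambda'_{n+r}\lambda_n,\qquad
 (d\lambda)_n=\lambda_n-(-1)^r\lambda_{n+1}.
\]
Then $d$ is the graded commutator with the constant sequence $1$ of degree one, whose
square is central. So the graded chords form a dg category $\U$. We write $1_\epsilon$
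for the indicator sequence of a parity $\epsilon$.

\begin{lemma}\label{lem:hom}
The space $H^r\U(x,y)$ is one-dimensional if
\begin{equation}\label{eq:interlace}
 x_n\le y_{n+r}<x_{n+1}\qquad\text{for all }n,
\end{equation}
and is zero otherwise.
\end{lemma}

\begin{proof}
A cycle of degree $r$ is a multiple of $((-1)^{rn})_n$. A non-zero one exists exactly
when all the left-hand inequalities hold. Since $d1_\epsilon\neq0$, it is a boundary
exactly when $\U^{r-1}(x,y)\neq0$, that is, when a right-hand inequality fails.
\end{proof}

If \eqref{eq:interlace} holds with equality for both parities, then $x$ and $y$ are the
same chord. If it holds with no equality, they cross. In the remaining case, $y$ is
obtained by turning $x$ clockwise about a common endpoint, and we speak of an
\emph{angle of degree $r$} from $x$ to $y$. Let $\varphi(x,y)$ be the cycle of degree
$r$ with value $1$ at those $n$ for which $x_n=y_{n+r}$. For two angles at the same
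point, the degrees add and
\begin{equation}\label{eq:compose}
 \varphi(y,z)\varphi(x,y)=\varphi(x,z).
\end{equation}

\begin{lemma}\label{lem:triangle}
Suppose that $x_n\le y_n<x_{n+1}$ for all $n$. For each $\epsilon\in\{0,1\}$ with
$x_\epsilon<y_\epsilon$, let $z^\epsilon$ be the graded chord with
$z^\epsilon_{\epsilon-1}=x_\epsilon$ and $z^\epsilon_\epsilon=y_\epsilon$. Then
\[
 x\xrightarrow{\ 1\ }y\xrightarrow{(\varphi(y,z^\epsilon))}
 \bigoplus_\epsilon z^\epsilon\xrightarrow{(\varphi(z^\epsilon,x))}x[1]
\]
is an exact triangle of twisted complexes over $\U$.
\end{lemma}

\begin{proof}
All sums run over the $\epsilon$ in the statement. We have $\varphi(y,z^\epsilon)=1$ and
$\varphi(z^\epsilon,x)=1_{\epsilon-1}-1_\epsilon$. Note that
$d1_\epsilon=1_\epsilon-1_{\epsilon-1}$ if $1_\epsilon$ has degree $0$, and
$d1_\epsilon=1$ if it has degree $-1$.

Let $L$ be $x\oplus\bigoplus z^\epsilon$, twisted by the maps
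$-\varphi(z^\epsilon,x)$. Rotating the standard triangle of this cone gives the required
triangle with $L$ in place of $y$. Define
\[
 v=\Bigl(1-\sum1_\epsilon\,;\,(1)_\epsilon\Bigr)\colon y\to L,\qquad
 v'=\bigl(1\,;\,(1_\epsilon)_\epsilon\bigr)\colon L\to y,
\]
and let $h\colon L\to L$ have the components $1_\epsilon\colon x\to z^\epsilon$ of degree
$-1$. Then $v$ and $v'$ are closed and $v'v=\mathrm{id}$. Moreover
$vv'-\mathrm{id}=dh$, since both sides have the components
\[
 -\sum1_\epsilon\colon x\to x,\qquad 1\colon x\to z^\epsilon,\qquad
 0\colon z^\epsilon\to x,\qquad
 1_\epsilon-\delta_{\epsilon\epsilon'}\colon z^\epsilon\to z^{\epsilon'}.
\]
So $L\simeq y$, and the inclusion and projection of $L$ become the first two maps of the
triangle.
\end{proof}

\subsection{The relations among the arcs}
Give $\surf\setminus\Tri$ a hyperbolic metric with geodesic boundary and with cusps at
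$\Tri$. The closure of its universal cover in the closed Poincar\'e disc is a closed
disc. Identify its boundary, clockwise, with $\RR/\ZZ$, so that $0$ lies over the
midpoint of a boundary segment. The deck group $\Pi$ acts on this circle and preserves
the orientation. Each lift of a dual edge determines a chord, which is unchanged by
isotopy.

The lifted dual edges of $\TT$ form a tree, since each lifted open arc separates the
disc. In particular they give distinct, non-crossing chords, which we call the
\emph{chords of $\TT$}. At each cusp they are ordered like $\ZZ$, and the lifted arrows
are the angles between consecutive ones. So the lifted quiver is also a tree. Hence the
chords of $\TT$ can be graded so that every lifted arrow has degree $1$, uniquely up to a
common reindexing. We fix this grading by requiring $x_0=0$ for the chord $x$ ending at
$0$.

Let $g\in\Pi$, and let $\tilde g$ be a lift of $g$ to $\RR$. For each $m\in\ZZ$, the rule
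$x\mapsto(\tilde gx_{n+m})_n$, $\lambda\mapsto(\lambda_{n+m})_n$ is a dg automorphism of
$\U$ which respects angles, their degrees and the cycles $\varphi(x,y)$. For exactly one
$m$ it permutes the graded chords of $\TT_0$, and this automorphism does not depend on
$\tilde g$. Thus $\Pi$ acts on $\U$. Let $\F$ be the quotient dg category. Its objects
are the free orbits, and
\[
 \F(X,Y)=\bigoplus_{y\in Y}\U(x,y)\qquad\text{for any }x\in X.
\]
We regard these objects as representable modules in the derived category $\D(\F)$.

\begin{proposition}\label{prop:arcs}
For every $\TT$, the group $\Pi$ permutes the graded chords of $\TT$ freely. Their orbits
and the angles between consecutive chords form a $\TT$-system $\sX_\TT$ in $\D(\F)$. If
$\TT'$ is a forward flip of $\TT$, then $(\sX_\TT,\sX_{\TT'})$ is a flip pair.
\end{proposition}

\begin{proof}
We first establish the relations for a flip in $\U$. For a graded chord $z$ of $\TT$ over
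$\eta_k$, take $z\langle1\rangle$ as the corresponding graded chord of $\TT'$. Identify
$z[1]$ with $z\langle1\rangle$ by the invertible cycle of degree $-1$ whose value is $s$
at the endpoint over $Z_s$.

Let $y$ be a graded chord of $\TT$ over $\eta_i$, with $i\neq k$. Suppose that a lift of
$c_s$ goes from $y$ to $z$, at the endpoint $y_\epsilon$, and put
$z^\epsilon=z\langle1\rangle$. The angle from $y$ to $z^\epsilon$ has degree $0$, and
under our identification
\[
 \varphi(y,z^\epsilon)=s\,\varphi(y,z).
\]
Put $x_\epsilon=z^\epsilon_{\epsilon-1}$, so that $y_{\epsilon-1}<x_\epsilon<y_\epsilon$.
At an endpoint of $y$ with no such arrow, put $x_\epsilon=y_\epsilon$. Then $x$ is a
grading of the chord of $\TT'$ obtained by sliding $y$. Lemma~\ref{lem:triangle} gives
(F1), with $u_i=1\colon x\to y$.

The other relations are instances of \eqref{eq:compose}. An outer arrow $i\to j$ is an
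angle at a decorating point other than $Z_\pm$. The ends of $\eta_i$ and $\eta_j$ at that
point do not move, so $u_i$ and $u_j$ are identities or angles there. Both sides of (F2)
are therefore the angle from the new $\eta_i$ to the old $\eta_j$. Both sides of (F3) are
the angle at $Z_s$ from $\eta_{i_s}$ to $\eta_k$. Both sides of (F4) are the full turn
about $Z_s$ starting from $\eta_{i_s}$.

Comparing degrees in (F1), (F2), (F3) and (F4) in turn shows that all lifted arrows of
$\TT'$ have degree $1$. The endpoint $0$ keeps its index. So the gradings just constructed
are the ones fixed for $\TT'$.

An element of $\Pi$ carries the grading of the chords of $\TT$ to a common reindexing of
it. Our construction commutes with $\Pi$ and with reindexing, so the same reindexing
occurs for $\TT'$. It is trivial for $\TT_0$, hence for every $\TT$. The action is free
because it is free on lifted edges. Finally, two composable arrows in different triangles
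lift to angles $x\to y\to z$ at different ends of $y$. Then $x$ and $z$ are disjoint, and
the composite vanishes by Lemma~\ref{lem:hom}. All these relations descend to $\F$.
\end{proof}

\section{Intrinsic derived equivalences}\label{sec:main}

\subsection{The construction}
Let $\mathcal C\subset\D(\F)$ be the triangulated subcategory generated by the objects of
$\sX_{\TT_0}$. By (F1), it contains every $\sX_\TT$.

\begin{proposition}\label{prop:R}
There is a triangle functor $R\colon\mathcal C\to\D_{\TT_0}$ with
$R\sX_{\TT_0}\cong\sS_{\TT_0}$.
\end{proposition}

\begin{proof}
For graded chords $x,y$ of $\TT_0$, write $x<y$ if the lifted quiver has a non-trivial
oriented path from $x$ to $y$. Since that quiver is a tree, this is a partial order and
the path is unique. Let $\pi(x,y)\in E_{\TT_0}$ be the product of the $\pi_\alpha$ along
it. By (E1), this product vanishes unless the path turns about a single cusp.

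Let $\mathcal A\subset\F$ be the full dg subcategory on the objects of $\sX_{\TT_0}$. Let
$\mathcal B\subset\mathcal A$ be spanned by the identities and the summands $\U(x,y)$ with
$x<y$. The chords of $\TT_0$ do not cross, and an angle from $x$ to $y$ implies $x<y$. So
the inclusion $\mathcal B\subset\mathcal A$ is a quasi-isomorphism, by
Lemma~\ref{lem:hom}.

Define $\mathcal B\to E_{\TT_0}$ on $\lambda\in\U^r(x,y)$, with $x<y$, by
\[
 \lambda\longmapsto
 \begin{cases}
  \lambda_n\,\pi(x,y)&\text{if $x_n=y_{n+r}$ for some $n$,}\\
  0&\text{otherwise.}
 \end{cases}
\]
In the first case the parity of $n$ is unique, and the path turns about the common
endpoint and has length $r$. Moreover $\U^{r-1}(x,y)=0$ in that case, so the map kills
boundaries.

To see that it is multiplicative, take $\lambda'\in\U^{r'}(y,z)$ with $y<z$. If the image
of $\lambda'\lambda$ is non-zero, then $x_n\le y_{n+r}\le z_{n+r+r'}=x_n$ for some $n$. If
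the product of the images is non-zero, then the path from $x$ to $z$ turns about a single
cusp. In either case $x_n=y_{n+r}=z_{n+r+r'}$ for some $n$, and both expressions equal
$\lambda'_{n+r}\lambda_n\pi(x,z)$.

So $K_{\TT_0}$ is a dg $\mathcal B$-$\Lambda_{\TT_0}$-bimodule. Let $R$ be restriction from
$\F$ to $\mathcal B$, followed by $-\Lten_{\mathcal B}K_{\TT_0}$. It sends $X_i$ to
$e_iK_{\TT_0}\simeq S_i$ and $\varphi_\alpha$ to $\pi_\alpha$.
\end{proof}

\begin{construction}\label{con:angles}
Let $\TT$ be a triangulation. For $\eta=\eta_i\in\TT^*$, let $X_\eta$ be the object of
$R\sX_\TT$ at the vertex $i$. A clockwise angle $\theta$ between closed arcs of $\TT^*$, of
at most a full turn, is a path in $Q^\partial_\TT$. Let $\varphi(\theta)$ and $\pi(\theta)$
be the products along this path in $R\sX_\TT$ and in $\sS_\TT$, respectively.
\end{construction}

No sequence of flips is chosen here. Indeed, $X_\eta$ is the image under $R$ of a graded
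chord lifting $\eta$, and $\varphi(\theta)$ is the image of an angle between two chords. The
identities and the $\pi(\theta)$ span $E^\circ_\TT$.

An isomorphism of Ext-algebras does not by itself determine an equivalence (see
Remark~\ref{rem:compare}), so we keep track of a second grading. A \emph{weight function} on
$\TT$ assigns an integer $w(\alpha)$ to each arrow of $Q^\partial_\TT$, with sum $3$ around
each triangle. Putting $w(\alpha^*)=3-w(\alpha)$ and $w(t_i)=3$ gives a weight grading on
$\Lambda_\TT$, $K_\TT$ and $E_\TT$, which the differentials preserve. The class $\pi_\alpha$
has weight $-w(\alpha)$.

\begin{definition}
An equivalence $\D_{fd}(\Gamma_\TT)\to\D_{fd}(\Gamma_{\TT'})$, for any two triangulations, is
\emph{homogeneous} if there is a bijection $w\mapsto w'$ between their weight functions with
the following property. For each $w$, the equivalence corresponds under \eqref{eq:koszul} to
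$-\Lten N$, for some dg $E^\circ_\TT$-$E^\circ_{\TT'}$-bimodule $N$ that carries a weight
grading compatible with $w$ and $w'$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\TT\in\EGp(\surfo)$.
\begin{enumerate}
\item The objects $X_\eta$, for $\eta\in\TT^*$, are the simples of a heart
$\mathcal H_0^\TT$ in $\D_{fd}(\Gamma_{\TT_0})$. The rule $\varphi(\theta)\mapsto\pi(\theta)$
defines an isomorphism $\iota_\TT$ from their Ext-algebra to $E^\circ_\TT$.
\item Up to natural isomorphism, there is exactly one homogeneous equivalence
$\Psi_\TT\colon\D_{fd}(\Gamma_{\TT_0})\to\D_{fd}(\Gamma_\TT)$ which induces $\iota_\TT$ under
suitable isomorphisms $\Psi_\TT X_{\eta_i}\cong S_i$.
\item For every sequence $p$ of forward and backward flips from $\TT_0$ to $\TT$, the
equivalences $\Psi(p)$ and $\Psi_\TT$ are naturally isomorphic.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

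\begin{lemma}\label{lem:homog}
Composites and inverses of homogeneous equivalences are homogeneous. Each Keller--Yang
equivalence $\kappa$ is homogeneous.
\end{lemma}

\begin{proof}
A composite is given by the derived tensor product of the bimodules. An inverse is given by the
derived dual of $N$ over $E^\circ_{\TT'}$, which is weight graded because $N$ is perfect over
that algebra.

For a forward flip, let $w'=w$ on the outer arrows, and put
\begin{equation}\label{eq:weights}
 w'(a'_s)=3-w(a_s),\qquad w'(c'_s)=-w(c_s),\qquad w'(b'_s)=w(c_{-s})+w(a_s).
\end{equation}
This is a bijection between weight functions. Grade $\mu$ so that $\pr_0$ has weight $0$ and
$\pr_s$ has weight $w(c_s)$. Then all formulas in \eqref{eq:cone} and in
Construction~\ref{con:KY} are homogeneous. The bimodule corresponding to $\kappa$ is
$\cHom_{\Lambda_{\TT'}}(eK_{\TT'},\cHom_{\Lambda_\TT}(\mu,eK_\TT))$. It is weight graded because
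$eK_{\TT'}$ and $\mu$ are finitely generated right modules.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $F$ be a homogeneous autoequivalence of $\D_{fd}(\Gamma_\TT)$. Suppose that there are
isomorphisms $\nu_i\colon S_i\to FS_i$ with $F(\xi)\nu_i=\nu_j\xi$ for all
$\xi\in\Ext^*(S_i,S_j)$. Then $F$ is naturally isomorphic to the identity.
\end{lemma}

\begin{proof}
Write $E=E^\circ_\TT$. Represent $F$ by a bimodule $N$ that is graded for the constant weight
function $1$ on the left, and for some weight function on the right. We have
$H^*N=\bigoplus_{i,j}\Ext^*(S_i,FS_j)$. With $\nu=\sum\nu_i$, the hypothesis says that
$\xi\mapsto\xi\nu=\nu\xi$ is an isomorphism of bimodules $E\to H^*N$.

Each $\nu_i$ spans $H^0(e_iNe_i)$, so it is homogeneous. Shift the weights on $Ne_i$ so that
$\nu_i$ has weight $0$. Each basis element $\xi$ of $E$ still acts homogeneously on both sides.
On the left its weight is $-\deg\xi$. Since $\xi\nu=\nu\xi\neq0$, the same holds on the right.

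Now grade $N$ by the sum of degree and weight. Both actions of $E$ preserve this total degree,
the differential raises it by one, and $H^*N$ lies in total degree $0$. Let $N'\subset N$ be
spanned by the elements of negative total degree and the cycles of total degree $0$. Then
$N\leftarrow N'\to H^*N\cong E$ are quasi-isomorphisms of dg bimodules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that, for every sequence of flips $p$ from $\TT_0$ to $\TT$,
\[
 \Psi(p)R\sX_\TT\cong\sS_\TT .
\]
For the empty sequence this is Proposition~\ref{prop:R}. By Propositions~\ref{prop:arcs} and
\ref{prop:unique}, it persists when a forward or a backward flip is appended to $p$. This proves
the claim.

Since $\Psi(p)$ restricts to an equivalence $\D_{fd}(\Gamma_{\TT_0})\to\D_{fd}(\Gamma_\TT)$, the
$X_\eta$ are the simples of the preimage of the canonical heart. The claim also shows that
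$\Psi(p)$ sends each $\varphi(\theta)$ to $\pi(\theta)$. This proves (1). By
Lemma~\ref{lem:homog}, every $\Psi(p)$ is a homogeneous equivalence inducing $\iota_\TT$. If
$\Psi$ and $\Psi'$ are any two such equivalences, then Lemma~\ref{lem:rigid} applies to
$\Psi'\Psi^{-1}$. This proves (2) and (3).
\end{proof}

\begin{remark}\label{rem:compare}
Our $\Psi_\TT$ is the equivalence of \cite[Construction~4.1]{BQZ}, with two choices made precise.
This comparison is not used in the proof.

First, the $X_\eta$ are the string objects of \cite[Appendix~A]{QZ}, and the $\varphi(\theta)$
are the angle morphisms of that paper, with their scalars normalized. Indeed, by
Lemma~\ref{lem:triangle}, a lift of $\eta$ is an iterated cone of the chords on the path joining
its ends in the tree of $\TT_0$. By Lemma~\ref{lem:hom}, the only morphisms between distinct
chords on this path are the angles between neighbours. Each of them occurs with non-zero
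coefficient, because a chord is indecomposable. So $R$ produces the string complex. The angle
morphisms of \cite{QZ} are defined already over the tree, where the relevant morphism space is
one-dimensional.

Second, passing from $\iota_\TT$ to an equivalence requires a choice of quasi-isomorphism between
a dg endomorphism algebra and its cohomology. Homogeneity makes this choice, and it cannot simply
be omitted. In Example~\ref{ex:annulus} below, the quiver consists of an arrow $\alpha$ and a
parallel path $\beta\gamma$, and the potential is zero. The automorphism
$\alpha\mapsto\alpha+\beta\gamma$ acts trivially on the Ext-algebra of the simples, but moves
modules of dimension vector $(1,1,1)$.
\end{remark}

\section{The role of the signs}\label{sec:signs}

In \cite[Construction~2.2]{BQZ}, the cone $P'_k$ is formed with $c_s$ in place of $sc_s$. After
the two cones are identified, the formulas given there send the arrows $a'_s$, $b'_s$ and $c'_s$
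to $s\,f(a'_s)$, $-f(b'_s)$ and $s\,f(c'_s)$. So they differ from ours by the automorphism of
$\Lambda_{\TT'}$ that negates $a'_-$, $c'_-$, $b'_+$, $b'_-$ and their duals. Let
$\overline\Psi(p)$ be the composite formed with those signs.

Filling in the $3$-cycles of the triangles turns $Q^\partial_\TT$ into a deformation retract of
$\surf$. So a class $\chi\in H^1(\surf;\ZZ/2)$ is represented by a function $w$ from the arrows to
$\ZZ/2$ with sum zero around each triangle. Multiplying $\alpha$ and $\alpha^*$ by
$(-1)^{w(\alpha)}$ defines an automorphism of $\Gamma_\TT$, which is inner if $w$ is a coboundary.
Let $\sigma_\chi$ be the resulting autoequivalence. For an open arc $k$, let
$[k]\in H^1(\surf;\ZZ/2)$ be the intersection number with $k$ modulo $2$.

\begin{proposition}\label{prop:signs}
Let $p$ be a sequence of flips from $\TT_0$ to $\TT$. Let $\chi(p)$ be the sum, over the flips in
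$p$, of the class of the arc that is removed when the flip is read forwards. Then
$\overline\Psi(p)\cong\sigma_{\chi(p)}\Psi_\TT$. In particular, $\overline\Psi(p)\cong\Psi_\TT$ if
$\operatorname{char}\kk=2$ or if $\surf$ is a disc.
\end{proposition}

\begin{proof}
Read \eqref{eq:weights} in $\ZZ/2$, with $0$ in place of $3$. Then $w$ and $w'$ represent the same
class, since the walk through $k$ between any two sides of the quadrilateral keeps its weight. The
bimodule $\mu$ is again graded, so $\kappa\sigma_\chi\cong\sigma_\chi\kappa$.

The class $[k]$ is represented on $Q^\partial_\TT$ by the indicator function of $\{a_-,c_-\}$. Hence
it is represented on $Q^\partial_{\TT'}$ by that of $\{a'_-,c'_-,b'_+,b'_-\}$. So the change of signs
replaces $\kappa$ by $\sigma_{[k]}\kappa$, and the result follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:annulus}
Let $\surf$ be an annulus with marked points $A,B$ on one boundary component and $C$ on the other.
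Let $\TT_0$ consist of one arc from $A$ to $C$ and two arcs from $B$ to $C$. Cutting along the first
arc leaves a pentagon with the other two as diagonals. The pentagon relation (see \cite{KQ}) gives two
sequences of forward flips from $\TT_0$, of lengths two and three, that end at the same triangulation.

When the decorations are forgotten, both sequences remove the two arcs from $B$ to $C$. The longer one
also removes the arc created by its first flip. That arc joins $A$ to $C$, so its class $\chi$ is
non-zero. By Proposition~\ref{prop:signs}, the two composites $\overline\Psi$ differ by $\sigma_\chi$.
The quiver $Q_{\TT_0}$ is an acyclic triangle, and $\sigma_\chi$ negates one arrow. If
$\operatorname{char}\kk\neq2$, it sends the module on which all three arrows act by $\mathrm{id}_\kk$ to
a non-isomorphic module. Hence the two composites are not isomorphic.
\end{example}

\end{document}
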